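\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Case}[2]{\smallskip\par{\it Case #1:\/ #2}}
\newcommand{\Step}[2]{\medskip\par{\it Step #1:\/ #2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wc}{W_{\#}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\FF}{\mathbb F_2}
\newenvironment{parts}{\begin{enumerate}[label=\normalfont\bfseries\arabic*.]}{\end{enumerate}}

\title{A Two-Thirds Lower Bound on the Quantifier Depth of Induced Subgraph Isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $F$ be an arbitrary pattern graph with $\ell$ vertices. We prove that a
first-order sentence saying that a finite graph has an induced copy of $F$ must have
quantifier depth at least $(\frac23-o(1))\,\ell$. The best general bound
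known before was $(\frac12-o(1))\,\ell$, and it was open whether the
factor $\frac12$ can be exceeded. We also show that such a sentence, even with
counting quantifiers, needs $(\frac13-o(1))\,\ell$ variables for every $F$, and
$(1-o(1))\,\ell$ variables if no two vertices of $F$ have almost the same neighborhood.
\end{abstract}

\section{Introduction}\label{s:intro}

This paper is about first-order sentences that speak of finite graphs by means of
adjacency and equality. Fix a pattern graph $F$ with vertices $1,\ldots,\ell$.
Induced Subgraph Isomorphism is the problem of recognizing the graphs that satisfy
\begin{equation}\label{eq:defn}
\exists x_1\ldots\exists x_\ell\,\Bigl(\,
\bigwedge_{i<j}x_i\ne x_j\ \wedge
\bigwedge_{ij\in E(F)}x_i\sim x_j\ \wedge
\bigwedge_{ij\notin E(F)}x_i\not\sim x_j\Bigr).
\end{equation}
Let $D[F]$ be the least quantifier depth, and $W[F]$ the least number of variables,
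of a sentence equivalent to \eqref{eq:defn} on finite graphs. Thus
$W[F]\le D[F]\le\ell$, and the question is how much can be saved for a
well-chosen pattern.

For subgraphs that need not be induced, Verbitsky and Zhukovskii~\cite{VZtight}
settled the question. Nothing can be saved in general, while over large connected graphs
the cheapest connected patterns have quantifier depth $\frac23\,\ell+O(1)$. They left
the induced case open. There, savings occur without any assumption on the host graph:
the paw has $D[F]=3$~\cite{VZind}, and for every $\ell\ge4$ some pattern has
$D[F]\le\ell-1$~\cite{ZKMS}. In the other direction, it is shown in~\cite{VZind} that
\begin{equation}\label{eq:half}
D[F]\ge W[F]\ge\left(\tfrac12-o(1)\right)\ell\quad\text{for every }F,
\end{equation}
and the possibility of improving \eqref{eq:half} is raised in both \cite{VZtight}
and~\cite{VZind}. Better bounds have been obtained for special patterns, such as graphs of
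large chromatic number~\cite{VZind} and disjoint unions of isomorphic complete
multipartite graphs~\cite{ZKMS}.

Our main result is that, for quantifier depth, the factor $\frac12$ is not the truth for
any infinite family of patterns:
\begin{equation}\label{eq:main}
D[F]\ge\left(\tfrac23-o(1)\right)\ell\quad\text{for every }F.
\end{equation}
Here and below, $o(1)$ is a function of $\ell$ alone. One part of the proof
also applies to the number of variables, even in the logic with counting quantifiers.
Denoting this parameter by $\Wc[F]$, we obtain
\begin{align}
\Wc[F]&\ge\left(\tfrac13-o(1)\right)\ell\quad\text{for every }F,\label{eq:third}\\
\Wc[F]&\ge(1-o(1))\,\ell\quad\text{for $F$ without near twins.}\label{eq:one}
\end{align}
The condition in \eqref{eq:one} is that the minimum, over pairs of vertices, of the number
of other vertices adjacent to exactly one of them tends to infinity, however slowly.
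For such patterns all three parameters are therefore asymptotic to $\ell$.
The general problem is not completely solved here: we neither improve \eqref{eq:half}
for $W[F]$ for all $F$ nor show that $\frac23$ is optimal.

The bound \eqref{eq:half} comes from a random graph on about $2^{\ell/2}$ vertices,
which omits $F$ but satisfies the extension axioms for almost $\ell/2$ variables.
It is the same computation as in the probabilistic lower bound for diagonal Ramsey numbers,
and larger random graphs contain $F$. We use two different devices for two parts of the pattern.
Up to complementation, at most about half of the vertices of $F$ lie in a set $Q$ formed by
a few large cliques, and almost all the others lie in a set $P$ without large cliques.

Over $Q$ we use a parity construction in the style of Cai, F\"urer, and Immerman~\cite{CFI}.
The difficulty is that $F$ can embed in such a graph in unintended ways, with several vertices
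in one gadget. We allow this, pick an extremal embedding, and destroy all copies of $F$
by a single twist. The twist stays hidden for almost as many rounds as the embedding uses gadgets.
A discharging argument shows that this number is at least about $|Q|/3$, provided that we
make the better choice between gadgets that are cliques and gadgets that are independent sets.

The subgraph $F[P]$ is planted among a huge number of decoy vertices. They supply
extension axioms for almost $|P|$ variables, and yet a copy of $F$ can use only a few of them.
The two costs add up. Once the twist can no longer hide in $Q$, it is passed
to the planted part, where the decoys conceal it for the remaining rounds.
This gives $|P|+|Q|/3$, and hence~\eqref{eq:main}.

\paragraph{\it Relation to computational complexity.}
A sentence of quantifier depth $d$ can be evaluated on $n$-vertex graphs in time $O(n^d)$.
The algorithm of Ne\v{s}et\v{r}il and Poljak~\cite{NP} finds an induced $F$ in time
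$n^{\omega\ell/3+O(1)}$, where $\omega\ge2$ is the exponent of matrix multiplication.
As pointed out in~\cite{VZtight}, the bound \eqref{eq:half} leaves room for logical definitions that would
outperform this algorithm even if $\omega=2$. By \eqref{eq:main}, small quantifier depth cannot
achieve this, up to $o(\ell)$ in the exponent. The finer question from~\cite{ZKMS}, whether
$D[F]<\omega\ell/3$ is possible, remains open; a recent preprint gives $\omega\le9/4$~\cite{omega}.
For conditional lower bounds on the running time, see \cite{DV,MRS}.

\paragraph{\it Counting versus detecting.}
The number of variables needed in counting logic to determine the \emph{number} of induced copies
is well understood~\cite{LB,CN}. Such results provide indistinguishable graphs with different
numbers of copies. For \eqref{eq:third} and \eqref{eq:one}, one of the two numbers has to be zero.

\paragraph{\it Sources of the methods.}
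Moving a twist away from the pebbles goes back to~\cite{CFI}; see also~\cite{DR}.
Extension axioms were first applied to our problem in~\cite{VZind}. Reversing the adjacency of two vertices
that carry the same symbol, so as to exclude a pattern by the pigeonhole principle, is done
in~\cite{ZKMS}. We use long random words in place of single symbols. Similar collision
properties of codes underlie the threshold graphs of parameterized inapproximability~\cite{KN}.

\paragraph{Organization of the paper.}
Section~\ref{s:prel} introduces the games and the host graphs.
Section~\ref{s:twist} develops the parity construction and proves \eqref{eq:third} and \eqref{eq:one}.
The decoys are constructed in Section~\ref{s:general}, where \eqref{eq:main} is proved.
Section~\ref{s:concl} discusses what remains open.

\section{Preliminaries}\label{s:prel}

\subsection{Basic definitions}

Graphs are finite and simple, and all \emph{copies} and \emph{embeddings} are induced.
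The pattern $F$ has vertex set $V$, with $|V|=\ell$. For distinct $u,v\in V$, let
$F(u,v)\in\FF$ be $1$ if they are adjacent and $0$ otherwise. A third vertex \emph{separates}
$u$ and $v$ if it is adjacent to just one of them.

We write $\Wc[F]$ for the least number of variables in a sentence equivalent to
\eqref{eq:defn} on finite graphs when the quantifiers $\exists^{\ge i}$ are allowed.
Clearly, $\Wc[F]\le W[F]$. Exchanging adjacency and non-adjacency in a sentence
shows that none of our parameters changes if $F$ is replaced by its complement.

Throughout the proofs, $\eps\in(0,1/20]$ is fixed, $\ell$ is sufficiently large in terms of
$\eps$ only, and
$$m=\lceil\eps\ell\rceil.$$

\subsection{The toolkit}

In a round of the \emph{Ehrenfeucht-Fra{\"\i}ss\'e game} on graphs $G$ and $H$, Spoiler
pebbles a vertex of either graph and Duplicator pebbles a vertex of the other. Pebbles are
never removed. In the \emph{bijective $k$-pebble game} there are $k$ pairs of pebbles.
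Spoiler lifts a pair, Duplicator names a bijection between the vertex sets, and Spoiler
puts the pair on two corresponding vertices. In both games Duplicator survives
as long as the pebbled pairs form a partial isomorphism.
The following facts are standard; see \cite{Immerman} and~\cite{Hella}.

\begin{lemma}\label{lem:games}
Suppose that $G$ contains a copy of $F$ and $H$ does not.
\begin{parts}
\item If Duplicator can survive $k$ rounds of the Ehrenfeucht-Fra{\"\i}ss\'e game on $G$ and $H$,
then $D[F]>k$.
\item If she can survive forever in the bijective $k$-pebble game, then $\Wc[F]>k$.
\end{parts}
\end{lemma}

\begin{lemma}\label{lem:giant}
Suppose that a graph has at least $3m$ vertices and an edge between any two disjoint sets of $m$
vertices. Then exactly one of its components has at least $m$ vertices.
\end{lemma}

\begin{proof}
There cannot be two such components. If there were none, some union of components would have
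between $m$ and $2m$ vertices, with no edge to the rest.
\end{proof}

We call this component the \emph{giant}.

\subsection{Useful graphs}\label{ss:hosts}

Fix a partition $V=P\cup Q\cup Z$, whose parts may be empty. For a map $\pi\colon V\to V$, let
$\Err(\pi)$ consist of the pairs $\{\pi(a),\pi(b)\}$ that meet $Q$ and satisfy
$\pi(a)\ne\pi(b)$ and $F(a,b)\ne F(\pi(a),\pi(b))$.

\begin{lemma}\label{lem:C}
There are a constant $\Delta=\Delta(\eps)$ and a graph $C$ on $V$ with the following properties.
\begin{parts}
\item Each edge of $C$ has one end in $Q$ and the other in $P\cup Q$. All degrees are at most
$\Delta$, and there is no cycle of length $3$ or $4$.
\item Any two disjoint sets $X\subseteq Q$ and $X'\subseteq P\cup Q$ of size $m$ are joined by more
than $2\ell$ edges of $C$.
\item For every $\pi\colon V\to V$, if $\Err(\pi)\subseteq E(C)$, then $|\Err(\pi)|<2\ell$.
\end{parts}
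\end{lemma}

\begin{proof}
Take a random graph on $V$ with edge probability $d/\ell$, where $d=40/\eps^2$.
By the Chernoff bound, two given disjoint $m$-sets are joined by fewer than $20\ell$ edges with
probability at most $e^{-5\ell}$, and there are at most $3^\ell$ pairs of sets.
Part~3 fails with probability at most $\ell^\ell(d/\ell)^{2\ell}=o(1)$.
The expected number of cycles of length $3$ or $4$ is at most $d^3+d^4$. The expected number of edges at
vertices of degree above $\Delta$ is at most
$\sum_v\mathbb E(\deg v)^2/\Delta\le\ell(d^2+d)/\Delta$.
Let $\Delta=\lceil4(d^2+d)\rceil$. With probability at least $\frac12$, deleting at most $\ell$ edges
removes all short cycles and all large degrees. Fix an outcome with all these properties, make the
deletions, and also delete the edges inside $P$ and those meeting $Z$.
Deleting edges preserves Part~3.
\end{proof}

Fix such a $C$. Every vertex $x$ of our host graphs has a \emph{type} $\tau(x)\in V$ and a
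\emph{label} $\lambda_x$, which is a function from the $C$-neighborhood of $\tau(x)$ to $\FF$.
Each type has at most $2^\Delta$ possible labels.

A \emph{base} is a graph $A$ with types in $P$ that has, for each $u\in P$, a designated
vertex $u^*$ of type $u$ and label $0$, such that $u\mapsto u^*$ is an embedding of $F[P]$.
The vertices $u^*$ are \emph{planted}, and the other vertices of $A$ are \emph{decoys}.
For $u\in P$ put $B_u=\{u^*\}$.

Given a base $A$, we define two \emph{hosts} $K^0$ and $K^1$. For each $u\in Q\cup Z$, add to $A$
a set $B_u$ containing one vertex of type $u$ for each possible label. This set is independent in
$K^0$ and a clique in $K^1$; for $u\in Z$ it is a single vertex. If $x$ and $y$ have distinct types
$u$ and $v$, not both in $P$, their adjacency is
\begin{equation}\label{eq:adj}
\begin{cases}
F(u,v)+\lambda_x(v)+\lambda_y(u)&\text{if }uv\in E(C),\\
F(u,v)&\text{otherwise.}
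\end{cases}
\end{equation}
The sets $B_u$ are called \emph{cells}. Choosing the vertex with label $0$ in each cell gives a copy of $F$
in either host. The \emph{support} of an embedding of $F$ is the set of those $u\in P\cup Q$ for which
$B_u$ meets the image.

\section{Bounds from twisted hosts}\label{s:twist}

We first examine what the cells can do without any decoys.

\begin{theorem}\label{thm:count}
\mbox{}
\begin{parts}
\item $\Wc[F]\ge(\frac13-o(1))\,\ell$ for every $F$ with $\ell$ vertices.
\item For every $\delta>0$ there is an $s$ such that $\Wc[F]\ge(1-\delta)\,\ell$ whenever $\ell\ge s$ and any two
vertices of $F$ are separated by at least $s$ vertices.
\end{parts}
\end{theorem}

The proof is completed in Subsection~\ref{ss:count}. The lemmas leading to it allow an arbitrary
partition and base, because we will need them again in Section~\ref{s:general}.

\subsection{Twisting an extremal embedding}\label{ss:twist}

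Let $K$ be either host. Let $T$ be minimal, under inclusion, among the supports of embeddings of $F$ in $K$,
and put $T_P=T\cap P$ and $T_Q=T\cap Q$. A \emph{transversal} of an embedding with support $T$
is a choice of one image vertex $x_u\in B_u$ for each $u\in T$. It \emph{violates} an edge $uv$ of
$C[T]$ if $\lambda_{x_u}(v)\ne\lambda_{x_v}(u)$. The \emph{defect} of the embedding is the least number
of edges violated by one of its transversals. Among the embeddings with support $T$, fix one of
\emph{maximum} defect. We denote it by $\phi$ and call it \emph{extremal}.

An edge of $C[T]$ is \emph{clean} if no transversal of $\phi$ violates it. Let $C'$ be the graph
of clean edges on $T$. By \eqref{eq:adj}, every edge of $C[T]$ that is not clean belongs to $\Err(\tau\circ\phi)$,
and $\Err(\tau\circ\phi)\subseteq E(C)$. Parts 2 and 3 of Lemma~\ref{lem:C} therefore show that
\begin{equation}\label{eq:clean}
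\text{a clean edge joins any two disjoint $m$-sets $X\subseteq T_Q$ and $X'\subseteq T$.}
\end{equation}

For $u\in T_Q$, a \emph{shift at $u$} is a label $\sigma$ for type $u$ such that $\sigma(v)=1$ only if
$uv$ is clean. It is \emph{even} or \emph{odd} according to the number of its ones.
Let $G$ be the subgraph of $K$ induced by
\begin{itemize}
\item all decoys and all cells $B_u$ with $u\in T_P\cup Z$, and
\item for each $u\in T_Q$, the vertices of $B_u$ with labels $\lambda_x+\sigma$, where
$x\in B_u\cap\phi(V)$ and $\sigma$ is an even shift at $u$.
\end{itemize}
For $z\in T_Q$, define $H_z$ in the same way, except that odd shifts are used at $z$.

\begin{lemma}\label{lem:twist}
The graph $G$ contains a copy of $F$, and no $H_z$ does.
\end{lemma}

\begin{proof}
The image of $\phi$ lies in $G$. Suppose that $\psi$ embeds $F$ in $H_z$. It is also an embedding in $K$,
and its support is contained in $T$, hence equal to $T$. Consider any transversal $(y_u)$ of $\psi$.
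There is a transversal $(x_u)$ of $\phi$ with $\lambda_{y_u}=\lambda_{x_u}+\sigma_u$, where
$\sigma_u=0$ for $u\in T_P$, the shift $\sigma_z$ is odd, and all other shifts are even.
Among the edges that are not clean, the two transversals violate the same ones.
No clean edge is violated by $(x_u)$, so $(y_u)$ violates a clean edge $uv$ exactly when
$\sigma_u(v)+\sigma_v(u)=1$. The sum of these expressions over all clean edges is the parity of the total number
of ones in the shifts, which is odd. Thus $(y_u)$ violates more edges than $(x_u)$.
It follows that $\psi$ has larger defect than $\phi$, a contradiction.
\end{proof}

Let $zz'$ be a clean edge inside $T_Q$. Flip the value at $z'$ in all labels of type $z$ and the value
at $z$ in all labels of type $z'$. This leaves \eqref{eq:adj} unchanged and gives an isomorphism
$H_z\to H_{z'}$ that fixes the vertices of all other types. By composing such maps, we can
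\emph{move the twist} along any path in $C'[T_Q]$.

Assume that $|T_Q|\ge3m$. By \eqref{eq:clean} and Lemma~\ref{lem:giant}, every induced subgraph of $C'[T_Q]$
with at least $3m$ vertices has a giant. Let $H=H_o$, where $o$ belongs to the giant of $C'[T_Q]$.
Consider a position in a game on $G$ and $H$, and let $S$ be the set of types of the pebbled vertices.
Call the position \emph{safe} if $|T_Q\setminus S|\ge3m$ and there are a vertex $z$ in the giant of
$C'[T_Q\setminus S]$ and an isomorphism $g\colon H\to H_z$ that preserves types, fixes the vertices from $A$,
and takes every pebbled vertex of $H$ to its partner in $G$.
The last condition makes sense because $G$ and $H_z$ are both induced subgraphs of $K$, and for the same reason a
safe position is a partial isomorphism. The empty position is safe. Lifting a pair of pebbles
preserves safety, since the giant can only grow.

\begin{lemma}\label{lem:safe}
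In a safe position with $|T_Q\setminus S|>3m$, there is a bijection $V(H)\to V(G)$ such that
pebbling any vertex together with its image gives a safe position.
\end{lemma}

\begin{proof}
Fix a type $u$. The giant of $C'[T_Q\setminus(S\cup\{u\})]$ is contained in that of
$C'[T_Q\setminus S]$. Choose a vertex $z'$ in it, and move the twist from $z$ to $z'$ along a path avoiding $S$.
Composing with $g$, we obtain an isomorphism $g_u\colon H\to H_{z'}$ that agrees with $g$ on the pebbled
vertices. As $z'\ne u$, it maps the vertices of type $u$ in $H$ bijectively onto those in $G$.
The required bijection acts as $g_u$ on the vertices of type $u$, for every $u$.
\end{proof}

\subsection{Cliques versus independent sets}

We have to show that $T_Q$ is large in at least one of the two hosts. An embedding in $K^1$ groups
vertices of $F$ into cliques, and an embedding in $K^0$ groups them into independent sets. The next lemma
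says that the two groupings cannot both be coarse.

\begin{lemma}\label{lem:two}
Let the vertex set $Y$ of a graph be partitioned into cliques, called \emph{rows}, and also into
independent sets, called \emph{columns}. Call two distinct rows, or two distinct columns, \emph{linked}
if there are both an edge and a non-edge between them. Suppose that each of the two partitions satisfies the following.
\begin{enumerate}[label=\normalfont(\roman*)]
\item The number of edges between two vertices of one part and two vertices of another part is always even.
\item The links form no cycle of length $3$ or $4$.
\end{enumerate}
Then the total number of rows and columns is at least $\frac23\,|Y|$.
\end{lemma}

\begin{proof}
The hypotheses are inherited by induced subgraphs, and complementation exchanges rows and columns.
Take a counterexample with $|Y|$ minimal. Every part has at least two vertices, since otherwise deleting one vertex
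gives a smaller counterexample. Likewise, a row of size $2$ cannot meet a column of size $2$, since we
could delete their three vertices. We will distribute a total charge of $|Y|$ so that no part gets more
than $\frac32$, which is a contradiction.

Let $r(u)$ and $c(u)$ be the row and the column of $u$. A row and a column share at most one vertex. Put
\begin{align*}
I(u)&=\{w\in c(u)\setminus\{u\}: r(w)\text{ is not linked to }r(u)\},\\
J(u)&=\{v\in r(u)\setminus\{u\}: c(v)\text{ is not linked to }c(u)\}.
\end{align*}
If $w\in I(u)$, there is no edge between $r(w)$ and $r(u)$. If $v\in J(u)$, all edges between $c(v)$ and
$c(u)$ are present. These statements disagree about the pair $wv$, so $I(u)$ or $J(u)$ is empty.

\Step1{The initial charge.}
A vertex $u$ pays one unit to its row if $I(u)\ne\emptyset$, and to its column if $J(u)\ne\emptyset$.
If both sets are empty, it pays to one of its two parts that has size at least $3$.
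If $u$ pays to its row, then $c(u)$ is linked to every other column meeting that row. Since links form no
triangle, a row of size at least $3$ receives at most one unit. The same holds for columns.
Call a part \emph{heavy} if it receives two units. Each heavy row will pass $\frac12$ on to columns of size at least $3$.
Heavy columns are treated symmetrically, so we discuss only rows.

\Step2{Unloading a heavy row.}
Let $r=\{u,v\}$ be heavy. Then $I(u)$ and $I(v)$ are nonempty, and $c(u)$ and $c(v)$ are linked and have
size at least $3$. For all $w\in I(u)$ and $w'\in I(v)$, the following hold, also with $u$ and $v$ exchanged.
\begin{enumerate}[label=(\alph*)]
\item $w\sim w'$. This is (i) applied to $\{u,w\}$ and $\{v,w'\}$.
\item If $z\in r(w)\setminus\{w\}$, then $c(z)$ is linked to $c(u)$, and there is no edge from $c(z)$ to $c(v)$.
Indeed, $z\sim w$ and $z\not\sim u$. By (ii), $c(z)$ is then equal to $c(v)$ or not linked to it, and $z\not\sim v$.
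\item The rows $r(w)$ and $r(w')$ are equal or linked. This follows from (a) and (b), because $|r(w)|\ge2$.
\end{enumerate}
Call $r$ \emph{parallel} if $r(w)=r(w')$ for some $w\in I(u)$ and $w'\in I(v)$. In this case it passes $\frac14$ to each
of $c(u)$ and $c(v)$. If $r$ is not parallel, then (c) and the absence of $4$-cycles imply that one of $I(u)$ and $I(v)$,
say $I(u)$, has a single element $w$. In this case $r$ passes $\frac12$ to $c(u)$.

For a column $c$, let $M_c$ be the graph of links on the $|c|$ rows meeting $c$. A row that passes charge to $c$ is
a \emph{donor} of $c$. Every donor $r$ belongs to a dominating pair of non-adjacent nodes of $M_c$, namely
$\{r,r(w)\}$ with $w$ as above; for a parallel row this follows from (c). A donor of $\frac12$ has degree $|c|-2$ in $M_c$.

\Step3{The final charge of a column $c$.}
We may assume that $c$ has a donor.

\Case1{The initial charge of $c$ is $0$.}
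Suppose that $M_c$ has a node of degree at least $3$. By (ii), any other node dominates at most one of its neighbors,
so it belongs to every dominating pair. Its partners in non-adjacent dominating pairs are adjacent to each other,
so there are at most two of them. Hence there are at most three donors, and they bring at most $\frac32$.

Otherwise all degrees in $M_c$ are at most $2$, and a dominating pair forces $|c|\le6$. If $|c|\ge5$, each donor gives
$\frac14$. If $|c|=4$, at most two nodes have degree $2$, so at most two donors give $\frac12$.
If $|c|=3$, there are at most three donors. The total is at most $\frac32$ in all cases.

\Case2{The initial charge of $c$ is $1$.}
The vertex $x$ that paid to $c$ has $I(x)=\emptyset$, so $M_c$ is a star. Since it has a non-adjacent dominating pair, it has
just two leaves, and only they can be donors. We must show that they bring at most $\frac12$.
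Suppose that both leaves are donors, and write them as $\{u,v\}$ and $\{w,z\}$ with $u,w\in c$.
Then $I(u)=\{w\}$ and $I(w)=\{u\}$. If $c(v)=c(z)$, both are parallel, and we are done. We show that
$c(v)\ne c(z)$ is impossible.

Take any $w'\in I(v)$ and $z'\in r(w')\setminus\{w'\}$. The row $\{w,z\}$ misses $c(v)$, so it differs from $r(w')$.
As $I(u)=\{w\}$, it follows that $r(w')$ misses $c$. By (a) and (b), we have $w\sim w'$, $z\not\sim w'$, and
$w\not\sim z'$, so (i) gives $z\sim z'$. Thus $c(z),c,c(v),c(z')$ are four distinct columns, and by (b) they form a path
of links. By (ii), $c(z)$ and $c(z')$ are not linked. Hence every $y\in c(z)$ is adjacent to $z'$, while by (b) it
is not adjacent to $w'$. So all rows meeting $c(z)$ are linked to $r(w')$.

There are at least three of these rows, and $w'\in I(v)$ was arbitrary. The absence of triangles gives
$|I(z)|\ge2$, and the absence of $4$-cycles gives $|I(v)|=1$. Exchanging the two leaves, we also get $|I(z)|=1$,
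a contradiction.
\end{proof}

\begin{lemma}\label{lem:support}
For $i=0,1$, let $\phi_i$ be an embedding of $F$ in $K^i$. Suppose that both embeddings map a set
$Y\subseteq V$ into $\bigcup_{u\in Q}B_u$. Then the support of one of them contains at least $|Y|/3$ vertices of $Q$.
\end{lemma}

\begin{proof}
Partition $Y$ into rows according to the cells used by $\phi_1$, and into columns according to those used by $\phi_0$.
Condition (i) of Lemma~\ref{lem:two} follows by adding four instances of \eqref{eq:adj}. Linked parts lie in cells
that are adjacent in $C$, so (ii) follows from Lemma~\ref{lem:C}.
\end{proof}

\subsection{The bounds for counting logic}\label{ss:count}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $Q=V$, so that $P$, $Z$, and the base are empty. If $T$ is the support of an extremal embedding in either
host, then $\Wc[F]\ge|T|-3m$. This is trivial for $|T|\le3m$. Otherwise Lemma~\ref{lem:safe} lets Duplicator
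keep the position safe in the bijective game with $|T|-3m$ pairs of pebbles, and Lemmas~\ref{lem:games}
and~\ref{lem:twist} apply.

\textbf{1.} By Lemma~\ref{lem:support} with $Y=V$, one of the hosts has $|T|\ge\ell/3$.

\textbf{2.} Two vertices of $B_u$ can be separated only by vertices of the cells $B_v$ with $uv\in E(C)$,
and there are at most $\Delta2^\Delta$ of those. If $s>\Delta2^\Delta$, an embedding of $F$ therefore uses each cell
at most once, and $|T|=\ell$.

Both parts follow because $\eps$ can be taken arbitrarily small.
\end{proof}

\section{The general bound}\label{s:general}

We now come to the main theorem.

\begin{theorem}\label{thm:main}
$D[F]\ge(\frac23-o(1))\,\ell$ for every graph $F$ with $\ell$ vertices.
\end{theorem}

We choose the partition of $V$ first, then the base, and finally describe Duplicator's strategy.
Put $\gamma=\eps^3/20$.

\subsection{Splitting the pattern}

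\begin{lemma}\label{lem:split}
After replacing $F$ by its complement if necessary, there are a partition $V=P\cup Q\cup Z$ and a number $q\ge1$ such that
\begin{parts}
\item $|Z|\le\gamma\ell$ and $|Q|\le\ell/2+\gamma\ell$;
\item $Q$ is a union of at most $q$ cliques;
\item every clique in $P$ has at most $\ell/(q\log^3\ell)$ vertices.
\end{parts}
\end{lemma}

\begin{proof}
Partition $V$ by repeatedly removing a largest clique. Let $L=\log^3\ell$. For some $j$ with
$1\le j\le\lceil1/\gamma\rceil$, the removed cliques with sizes in $(\ell/L^{j+1},\ell/L^j]$ cover at most $\gamma\ell$
vertices. Let $Z$ be their union, $Q$ the union of the larger ones, and $P$ the rest. Parts 2 and 3 hold with $q=L^j$.
The same procedure in the complement gives a set $Q'$ that is a union of at most $q'=L^{j'}$ independent sets of $F$.
Since $|Q\cap Q'|\le qq'=o(\ell)$, one of $Q$ and $Q'$ has at most $\ell/2+\gamma\ell$ vertices.
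\end{proof}

Fix this partition and a graph $C$ for it as in Lemma~\ref{lem:C}. Let $p=|P|$, and note that $p\ge\ell/3$.

\subsection{Hiding the planted copy}

\begin{lemma}\label{lem:base}
There are a base $A$ and a graph $R$ on $P$ with the following properties, where types $u,v\in P$ are called
\emph{tied} if $u=v$ or $uv\in E(R)$.
\begin{parts}
\item The adjacency of two distinct vertices of $A$ with tied types depends only on their types.
\item Let $S\subseteq V(A)$ with $|S|\le p-3m$. For every type $u\in P$ and every label for it, there is a decoy outside $S$ with
this type and label and with any prescribed adjacencies to those vertices of $S$ whose types are not tied to $u$.
\item If $X\subseteq V$ and $|P\setminus X|\le2\gamma\ell$, then every embedding of $F[X]$ in $A$ maps at most $\eps\ell$ vertices to decoys.
\end{parts}
\end{lemma}

\begin{proof}
Fix a constant $\eta\in(0,\eps)$ so small that $\eta^\gamma\le\eps^3/(4e^4)$.

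\Step1{The graph $R$.}
Let $\pi\colon X\to P$, where $X\subseteq P$. Say that a pair $\{a,b\}\subseteq X$ is \emph{wrong} if
$\pi(a)\ne\pi(b)$ and $F(a,b)\ne F(\pi(a),\pi(b))$. It is \emph{exceptional} if it is wrong or $\pi(a)$ and $\pi(b)$ are tied.
The map $\pi$ \emph{respects} $R$ if no wrong pair is mapped to an edge of $R$. We find $R$ with all degrees less than $m$ such that
\begin{itemize}
\item[(A)] if $|X|\ge\ell/4$, and $\pi$ respects $R$ and takes no value more than $\ell/\log^3\ell$ times, then
there are at most $\eta\ell^2$ exceptional pairs.
\end{itemize}

Let $R$ be random with edge probability $\rho=\eta/3$. The degree bound holds with probability $1-o(1)$.
Put $s=\lceil\log^2\ell\rceil$ and consider an injective $\pi$ defined on at most $s$ vertices.
If it has at least $\rho s^2$ wrong pairs, it respects $R$ with probability at most $e^{-\rho^2s^2}$.
Its image spans more than $\rho s^2$ edges of $R$ with probability at most $e^{-\rho s^2/6}$.
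There are at most $(\ell^2+1)^s=e^{o(s^2)}$ such maps. We can therefore fix $R$ so that each of them that
respects $R$ has at most $2\rho s^2$ exceptional pairs.

Suppose that some $\pi$ violates (A). Sample $a_1,\ldots,a_s\in X$ uniformly and independently.
The expected number of $i<j$ for which $\{a_i,a_j\}$ is an exceptional pair is at least $\eta s(s-1)$.
Discard every $i$ such that $\pi(a_i)=\pi(a_j)$ for some $j\ne i$. In expectation this discards at most
$4s^2/\log^3\ell=o(s)$ indices, and hence $o(s^2)$ pairs. So some injective restriction of $\pi$ to at most $s$ vertices has
$(\eta-o(1))s^2>2\rho s^2$ exceptional pairs or more, a contradiction.

\Step2{Words.}
Let $n=p-m\ge\ell/4$, $t=p^2$, and $N=\lceil\eps^{-2t}\rceil$. Start with the $p$ planted vertices and $N$ decoys for
every combination of a type in $P$ and a label. The total number $M$ of vertices satisfies $M+1\le\eps^{-3t}$.
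Each vertex receives a word of length $t$. Identify $P$ with $\{0,\ldots,p-1\}$, and let the $j$-th letter of $u^*$ be
$(u+j)\bmod p$. The letters of the decoys are chosen from $\{0,\ldots,n-1\}$ uniformly and independently.
Two vertices \emph{clash} if their words agree in some position. Planted vertices never clash with each other.
We claim that, with probability $1-o(1)$,
\begin{itemize}
\item[(B)] every vertex set $U$ with $p-2\gamma\ell\le|U|\le\ell$ that includes at least $3\gamma\ell/\eps$ decoys
contains more than $\eta\ell^2$ clashing pairs.
\end{itemize}

Let such a $U$ have $x$ planted vertices and $y$ decoys, and order it with the planted vertices first. A letter of a decoy in $U$ is a
\emph{repeat} if an earlier vertex of $U$ has the same letter in the same position. If $x_j$ planted vertices of $U$
have their $j$-th letter below $n$, then position $j$ has at least $y+x_j-n$ repeats. Since $\sum_jx_j=txn/p$ and
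$x\ge p-2\gamma\ell-y$, the total number of repeats is always at least
$$
t\Bigl(y+\frac{xn}p-n\Bigr)\ge t\Bigl(\frac{ym}p-2\gamma\ell\Bigr)\ge t(\eps y-2\gamma\ell)\ge\gamma t\ell.
$$

Fix a graph $\Gamma$ on $U$ with at most $\eta\ell^2$ edges, and let $d_i$ be the number of earlier $\Gamma$-neighbors of the $i$-th decoy.
Let $\xi$ count the letters of decoys that repeat the letter of an earlier $\Gamma$-neighbor. If all clashing pairs in $U$ are
edges of $\Gamma$, then $\xi\ge\gamma t\ell$. Expose the letters one at a time, following the order of $U$. Whatever has been exposed, a letter of
the $i$-th decoy contributes to $\xi$ with probability at most $d_i/n$. Therefore
$$
\mathbb E\,\eta^{-\xi}\le\prod_i\Bigl(1+\frac{d_i}{\eta n}\Bigr)^t\le e^{t\ell^2/n}\le e^{4t\ell},
\qquad\text{so}\qquad
\Pr[\xi\ge\gamma t\ell]\le(e^4\eta^\gamma)^{t\ell}.
$$
There are at most $\eps^{-3t\ell}$ sets $U$, and at most $2^{\ell^2}\le2^{t\ell}$ graphs $\Gamma$ for each.
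By the choice of $\eta$, (B) fails with probability at most $2^{-t\ell}$.

\Step3{Edges and pruning.}
Define the adjacency of two distinct vertices with types $u$ and $v$ by the first rule that applies.
\begin{itemize}
\item If $u=v$, it is $1$.
\item If $uv\in E(R)$ or both vertices are planted, it is $F(u,v)$.
\item If the vertices clash, it is $1+F(u,v)$.
\item Otherwise it is decided by an independent fair coin.
\end{itemize}
This gives a base satisfying Part~1. Property (B) will keep most vertices of $P$ off the decoys. To keep the other
vertices of $F$ off them too, we restrict the degrees of the decoys.

Put $\beta=4\gamma/\eps=\eps^2/5$. Given a residue $b$ modulo $m$, call $a\in V$ \emph{special} if its number of neighbors in $P$ is
within $\beta\ell$ of an integer congruent to $b$. Averaging over $b$, fix a residue for which at most
$\ell(2\beta\ell+1)/m\le\eps\ell$ vertices are special. Delete every decoy whose number of planted neighbors is not congruent
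to $b$. The remaining graph is $A$.

\Step4{Verification of Part 2.}
Fix a set $S$ of at most $p-3m$ vertices of the unpruned graph, a type $u$, a label, and the prescribed adjacencies.
At most $m$ types are tied to $u$, so there is a set $S'$ of $m$ planted vertices outside $S$ whose types are not tied to $u$.
Condition on the words of $S$, and consider a decoy $z\notin S$ of the required type and label. In each position, at least
$n-(p-2m)=m\ge\eps n$ of the available letters are not used by $S\cup S'$. So $z$ clashes with no vertex of $S\cup S'$ with
probability at least $\eps^t$. Given this, and given its adjacencies to the planted vertices outside $S\cup S'$, some outcome of
its at most $\ell$ coins towards $S\cup S'$ produces both the prescribed adjacencies and the residue $b$.
Thus $z$ is a surviving witness with probability at least $\eps^t2^{-\ell}$, independently for different $z$.
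The probability that there is no witness is at most
$$
\exp\bigl(-(N-\ell)\,\eps^t2^{-\ell}\bigr)\le\exp\bigl(-\eps^{-t}2^{-\ell-1}\bigr).
$$
There are only $\exp(O(t\ell))$ requirements, and $t\ge\ell^2/9$. So Part~2 holds with probability $1-o(1)$.
Fix an outcome satisfying both (B) and Part~2.

\Step5{Verification of Part 3.}
Let $\psi$ embed $F[X]$ in $A$, and let $\pi$ be the restriction of $\tau\circ\psi$ to $X\cap P$. It respects $R$, and the preimage
of each type is a clique in $P$. By Lemma~\ref{lem:split} and (A), it has at most $\eta\ell^2$ exceptional pairs.
By the adjacency rules, every clashing pair in $\psi(X\cap P)$ is the image of an exceptional pair. Hence (B) shows that $\psi(X\cap P)$ has
fewer than $3\gamma\ell/\eps$ decoys. Consequently, the set $P'$ of vertices of $X\cap P$ that are mapped to planted vertices has size at
least $p-\beta\ell$.

Now let $a\in X$ be mapped to a decoy, and let $h$ be the number of its neighbors in $P'$. Both the number of neighbors of $a$
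in $P$ and the number of planted neighbors of $\psi(a)$ lie between $h$ and $h+\beta\ell$. Since $\psi(a)$ survived the pruning, $a$ is
special. There are at most $\eps\ell$ special vertices.
\end{proof}

From now on, the hosts $K^0$ and $K^1$ are built on this base.

\begin{lemma}\label{lem:place}
Every embedding of $F$ in $K^0$ or $K^1$ uses at least $p-2m$ planted vertices and maps all but at most $2m$ vertices of $Q$ into
$B=\bigcup_{u\in Q}B_u$.
\end{lemma}

\begin{proof}
Let $\kappa=(\Delta+1)2^\Delta$. In the union of the cells over a clique of $F[Q]$, each vertex has fewer than $\kappa$ non-neighbors,
so this union can be covered by $\kappa$ cliques. Thus $B$ is covered by at most $q\kappa$ cliques. By Lemma~\ref{lem:split}, at most
$\kappa\ell/\log^3\ell\le\gamma\ell$ vertices of $P$ are mapped into $B$. At most $\gamma\ell$ vertices of $F$ are mapped to the cells over $Z$.

The set $X$ of vertices mapped into $A$ therefore satisfies $|P\setminus X|\le2\gamma\ell$. By Part~3 of Lemma~\ref{lem:base}, at least
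$p-2\gamma\ell-\eps\ell$ planted vertices are used, and $|X|\le p+\eps\ell$. The latter gives $|X\cap Q|\le\eps\ell+2\gamma\ell$.
Both assertions follow since $\eps\ell+3\gamma\ell\le2m$.
\end{proof}

\subsection{Adding up the two costs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take an extremal embedding in each host. By Lemma~\ref{lem:place}, at least $|Q|-4m$ vertices are mapped into $B$ by both.
By Lemma~\ref{lem:support}, we can choose a host $K$ in which the support $T$ of the extremal embedding satisfies
\begin{equation}\label{eq:T}
|T_P|\ge p-2m\quad\text{and}\quad|T_Q|\ge(|Q|-4m)/3.
\end{equation}
Put $k_1=p-3m$ and $k_2=|T_Q|-3m$. We claim that
\begin{equation}\label{eq:sum}
D[F]>k_1+k_2.
\end{equation}

Duplicator will use the following \emph{extension strategy}. It applies to two graphs that coincide outside $A$, labels included,
whose remaining parts are induced subgraphs of $A$ containing all decoys, and in which \eqref{eq:adj} holds.
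She maintains a partial isomorphism that preserves types and labels. Outside $A$ she copies Spoiler's move, and if he chooses a vertex
that is already pebbled, she takes its partner. She answers a new vertex of $A$ with an unpebbled decoy that has the same type and label and the right
adjacencies to the pebbled vertices of $A$. Parts 1 and 2 of Lemma~\ref{lem:base} provide such a decoy as long as at most $k_1$ rounds
in all are played in $A$. All other adjacencies are determined by types and labels. The strategy still works if, in one of the graphs,
a fixed vector is added to all labels of one type in $P$, because Part~2 covers every label.

\Case1{$k_2<0$.}
Compare $K$ with the graph obtained from it by deleting all planted vertices. The latter has no copy of $F$ by Lemma~\ref{lem:place}.
The extension strategy works for $k_1$ rounds, which gives \eqref{eq:sum}.

\Case2{$k_2\ge0$.}
Let $G$ and $H$ be as in Subsection~\ref{ss:twist}. By Lemmas~\ref{lem:games} and~\ref{lem:twist}, it suffices for Duplicator to survive
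$k_1+k_2$ rounds on them. While fewer than $k_2$ rounds have been played in $B$, she keeps the position safe by Lemma~\ref{lem:safe}.
If this lasts until the end, we are done.

Otherwise consider the first moment at which exactly $k_2$ rounds have been played in $B$. At most $k_1$ rounds of the whole game,
past and future, can then be played in $A$. Let $S$ be the set of types pebbled so far. By \eqref{eq:T},
$|T_P\setminus S|\ge m$. The position is safe, and the giant of $C'[T_Q\setminus S]$ has at least $m$ vertices.
By \eqref{eq:clean}, there is a clean edge $zu$ with $z$ in this giant and $u\in T_P\setminus S$.
Move the twist to $z$ within the giant. This identifies $H$ with $H_z$ in such a way that the two pebbles of each pair
lie on the same vertex of $K$.

Now relabel $H_z$ without changing its edges: flip the value at $u$ in all labels of type $z$, and the value at $z$ in all labels of type $u$,
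including those of the decoys. Formula \eqref{eq:adj} remains valid. No pebbled vertex is affected, since $z,u\notin S$. The odd shifts at $z$
have become the even ones, so the relabeled graph coincides with $G$ outside $A$. Duplicator plays the rest of the game by the
extension strategy. This proves \eqref{eq:sum}.

\smallskip

Combining \eqref{eq:T}, \eqref{eq:sum}, and Lemma~\ref{lem:split}, we obtain
$$
D[F]\ge p+\frac13\,|Q|-8m=\ell-|Z|-\frac23\,|Q|-8m\ge\Bigl(\frac23-9\eps\Bigr)\ell.
$$
Since $\eps$ is arbitrarily small and the required size of $\ell$ depends only on $\eps$, the theorem follows.
\end{proof}

\section{Further questions}\label{s:concl}

Does Theorem~\ref{thm:main} hold for $W[F]$? The proof uses the bound on the number of rounds only
to ensure that at most $k_1$ pebbles lie in the base once Duplicator has started to use decoys. If pebbles can be reused,
Spoiler may first force this change of strategy and then move all his pebbles to the base.
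Even $W[F]\ge c\,\ell$ for some $c>\frac12$ and all large $F$ remains unproved.

Is $D[F]=(1-o(1))\,\ell$ for all $F$? Our whole loss occurs on the set $Q$, which contributes only a third of its size.
A better constant in Lemma~\ref{lem:two} would help only a little. Two disjoint $4$-cycles have a partition into four rows and a partition into two columns
satisfying its hypotheses, so the constant cannot exceed $\frac34$, and that would give the factor $\frac{11}{16}$ in Theorem~\ref{thm:main}.
On the other side, we know of no pattern with $D[F]\le\ell-2$, a question already raised in~\cite{ZKMS}.

Finally, can counting quantifiers save a constant fraction of the variables? A natural test case is the perfect matching on $\ell$ vertices.
It has $D[F]=\ell$ by~\cite{ZKMS}, but the graphs used to prove this have different numbers of vertices, and each edge of the matching is a pair of twins,
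so Part~2 of Theorem~\ref{thm:count} does not apply.

\end{document}
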